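\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\cH}{\mathscr{H}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\R}{\mathbb{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Attractors for energy-damped subquintic waves]{A Short Proof of the Attractor Theorems for Energy-Damped Subquintic Wave Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a wave equation with a subquintic source on a smooth bounded domain of $\R^3$. The damping coefficient is $\kappa+\gamma s^q$, where $s$ is the squared energy norm of the solution and $\kappa$ may vanish. Lasiecka, Li and Narciso proved that a compact global attractor exists for $1/2\le q\le2$. We give a short proof, valid for all $q>0$. The damping commutes with spectral projections, so the high modes of a single solution can be estimated directly, and one time-averaged inequality gives both dissipativity and asymptotic compactness. For $\kappa>0$ we also obtain finite fractal dimension, higher regularity and a generalized exponential attractor, without assuming that the domain is convex or that the source is $C^2$. The only dispersive estimate used is the $L^4_tL^{12}_x$ Strichartz inequality.
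\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The model}
Let $\Omega\subset\R^3$ be a bounded domain with smooth boundary. We study the long-time behavior of $\bu=(u,u_t)$ in $\cH=H^1_0(\Omega)\times L^2(\Omega)$, where
\begin{equation}\label{P}
\left\{
\begin{aligned}
&u_{tt}-\Delta u+g\bigl(\|\bu\|_{\cH}^2\bigr)u_t+f(u)=h &&\text{in }\Omega\times(0,\infty),\\
&u|_{\partial\Omega}=0,\qquad \bu(0)=\bu_0 .
\end{aligned}
\right.
\end{equation}
Here $g(s)=\kappa+\gamma s^q$, the source $f$ grows at most like $|u|^\rho$ with $\rho<5$, and $h\in L^2(\Omega)$. The damping is not monotone, and for $\kappa=0$ it degenerates at the origin. For $\rho>3$ the source need not map $H_0^1$ into $L^2$.

\subsection{General comments}

\subsubsection{\bf Damping that depends on the energy}
Such damping goes back to Krasovskii and to Balakrishnan and Taylor; see \cite{LLN} for the history. It does not always produce a compact attractor. If $f=h=0$ and the coefficient vanishes on a sphere of $\cH$, that sphere is invariant; compare Chueshov \cite[Section 5.3.3]{Ch}.

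For coefficients of power type, two methods are close to our subject. The first compares two solutions by means of multipliers weighted by their energies. It was developed by Gomes et al., by Narciso, and by Zhou and Yang; Vidal and Narciso \cite{VN} review these works and treat a fractional wave equation with $1/2\le q\le2$. The second was used by Tang, Yan, Xu and Zhong \cite{TYXZ} for a cubic source and the coefficient $\|\nabla u\|^r+\|u_t\|^r$, $1<r<2$. They split one solution by means of two auxiliary nonlinear problems. One part decays, by a contradiction argument, and the other gains fractional regularity.

\subsubsection{\bf Subquintic sources}
Strichartz estimates on bounded domains \cite{BLP,BSS} make it possible to go beyond cubic growth. The attractor theory was developed by Kalantarov, Savostianov and Zelik \cite{KSZ} for linear damping, and by Yan, Zhong and Tang \cite{YZT} for the monotone damping $\|u_t\|^ru_t$.

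Problem \eqref{P} was treated by Lasiecka, Li and Narciso with the first method above. Their main theorem \cite[Theorem 3.1]{LLN} gives, for $1/2\le q\le 2$, a compact global attractor equal to the unstable manifold of the equilibria. Their second theorem \cite[Theorem 4.1]{LLN} adds finite dimension, regularity and an exponential attractor when $\kappa>0$, $f\in C^2$ and $\Omega$ is strictly convex. Convexity gives access to an $L^3_tL^{18}_x$ estimate from \cite{ILLP}.

\subsubsection{\bf What is new?}
We prove both theorems, and the well-posedness on which they rest, by a shorter argument and under weaker hypotheses.
\begin{itemize}
\item The compactness proof does not compare the damping terms of two solutions, differentiate the damping coefficient, or solve an auxiliary problem. The condition $q\le2$, which in \cite{LLN} comes from the weighted multiplier, disappears: Theorem~\ref{main} holds for every $q>0$.
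\item The absorbing set comes from the same inequality as compactness. This replaces a separate argument based on Nakao's lemma.
\item Quasi-stability follows from one differential inequality. Theorem~\ref{main2} needs neither $f''$, nor convexity, nor the estimates of \cite{ILLP}.
\end{itemize}
Apart from textbook facts, we quote only a linear Strichartz estimate and the abstract theorems of Appendix~\ref{app}, all of which are also needed in \cite{LLN}. We do not revisit the entropy estimate of that paper.

\subsubsection{\bf How does the proof work?}
Along a fixed solution the damping coefficient is a nonnegative function of time alone. The projection $w$ of $u$ onto the high Dirichlet modes therefore solves a damped wave equation with the same coefficient. Its forcing is small because $\rho<5$, so its energy is almost nonincreasing. Moreover $\|w_t\|\le\|u_t\|$, and $\|u_t\|$ has small time averages by the energy identity. Multiplication by $w$ then shows that the whole energy of $w$ is small on average, and hence at the final time.

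These tools have well-known origins. Compactness through small high modes is Condition (C) of Ma, Wang and Zhong \cite{MWZ}. Frequency splitting for a damping coefficient depending only on time appears in \cite{CLSZ}. The uses we make of time averages and of the dissipation integral are familiar from \cite{Kh,CL08}, and \cite{LLN} applies them to differences of solutions. A bound for $f(u)-f(v)$ by a compact norm, similar to \eqref{f-diff}, also occurs in the compactness proof of \cite{LLN}. Our contribution is to apply the averaging to the projections of one solution, and to observe that \eqref{f-diff} already suffices for quasi-stability.

\section{Well-posedness}

\subsection{Phase space and assumptions}
We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2=L^2(\Omega)$, and $\|\cdot\|_r$ for the norm of $L^r(\Omega)$. The norm of $\cH$ is given by $\|(u_0,u_1)\|_{\cH}^2=\|\nabla u_0\|^2+\|u_1\|^2$. For a function $w$ of time, $\bw$ denotes $(w,w_t)$. Let $e_1,e_2,\dots$ be an orthonormal basis of Dirichlet eigenfunctions of $-\Delta$, with eigenvalues $0<\lambda_1\le\lambda_2\le\cdots$. Constants may depend on $\Omega,f,g,h$; further dependence is shown by subscripts.

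\begin{assumption}\label{A}
We have $h\in L^2$ and $g(s)=\kappa+\gamma s^q$ with $\kappa\ge0$, $\gamma>0$, $q>0$. The function $f\in C^1(\R)$ satisfies, for some $\rho\in[1,5)$,
\[
f(0)=0,\qquad |f'(s)|\le C(1+|s|^{\rho-1}),\qquad \liminf_{|s|\to\infty}f'(s)>-\lambda_1 .
\]
\end{assumption}

This assumption is in force throughout. Put $F(s)=\int_0^sf$ and fix $\theta\in(0,\lambda_1)$ with $\liminf_{|s|\to\infty} f'(s)>-\theta$. The formulas $F(s)=\int_0^s(s-\tau)f'(\tau)\,d\tau$ and $sf(s)-F(s)=\int_0^s\tau f'(\tau)\,d\tau$ show that, for some $c_f,K_f>0$,
\begin{equation}\label{F}
-\tfrac\theta2s^2-c_f\le F(s)\le sf(s)+\tfrac\theta2s^2+c_f,\qquad f'(s)\ge-K_f .
\end{equation}
Since $H_0^1\subset L^6$, the energy
\[
E(\bu)=\tfrac12\|\bu\|_{\cH}^2+\int_\Omega F(u)\,dx-(h,u)
\]
is continuous on $\cH$ and bounded on bounded sets. By \eqref{F} and Poincar\'e's inequality,
\begin{equation}\label{coercive}
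E(\bu)\ge\tfrac14(1-\theta/\lambda_1)\|\bu\|_{\cH}^2-C .
\end{equation}

We shall use the exponents
\[
p=\frac{12}{7-\rho}\in[2,6),\qquad \beta=\min\{1,2q\},\qquad \sigma=\frac1{2q+2}.
\]
As $p<6$, the embedding $H^1_0\subset L^p$ is compact, and for every $\eta>0$
\begin{equation}\label{ehrling}
\|z\|_p\le\eta\|\nabla z\|+C_\eta\|z\|,\qquad z\in H_0^1 .
\end{equation}

\begin{lemma}\label{nonlinear}
For $u,v\in L^{12}$,
\begin{equation}\label{f-diff}
\|f(u)-f(v)\|\le C\bigl(1+\|u\|_{12}+\|v\|_{12}\bigr)^{\rho-1}\|u-v\|_p .
\end{equation}
If $\bu$ and $\bv=(v_0,v_1)$ have norm at most $M$ in $\cH$, then
\begin{equation}\label{g-diff}
\bigl|g(\|\bu\|_{\cH}^2)-g(\|\bv\|_{\cH}^2)\bigr|\,\|v_1\|\le C_M\|v_1\|^\beta\|\bu-\bv\|_{\cH}.
\end{equation}
\end{lemma}

\begin{proof}
The first bound follows from the mean value theorem and H\"older's inequality, since $\frac{\rho-1}{12}+\frac1p=\frac12$. For $q\ge1/2$ the second holds because $r\mapsto r^{2q}$ is Lipschitz on $[0,M]$. For $q<1/2$ and $v_1\ne0$, put $r=\|\bu\|_{\cH}$ and $s=\|\bv\|_{\cH}\ge\|v_1\|$. The inequality $|x^{2q}-1|\le|x-1|$ at $x=r/s$ gives
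$|r^{2q}-s^{2q}|\le s^{2q-1}|r-s|\le\|v_1\|^{2q-1}|r-s|$.
\end{proof}

\subsection{The Strichartz estimate and Shatah--Struwe solutions}
Let $G\in L^1(0,T;L^2)$. Expansion in the basis $(e_j)$ gives the following classical facts. For each initial datum in $\cH$, the Dirichlet problem for $w_{tt}-\Delta w=G$ has exactly one distributional solution with $\bw$ weakly continuous in $\cH$. In fact $\bw\in C([0,T];\cH)$, and $\|\bw\|_{\cH}^2$ and $(w_t,w)$ are absolutely continuous, with
\begin{equation}\label{identities}
\frac12\frac{d}{dt}\|\bw\|_{\cH}^2=(G,w_t),\qquad
\frac{d}{dt}(w_t,w)=\|w_t\|^2-\|\nabla w\|^2+(G,w).
\end{equation}
Let $X_T$ be the Banach space of all $w\in L^4(0,T;L^{12})$ with $\bw\in C([0,T];\cH)$, normed by
\[
\|w\|_{X_T}=\max_{[0,T]}\|\bw\|_{\cH}+\|w\|_{L^4(0,T;L^{12})}.
\]

\begin{proposition}[Blair, Smith and Sogge {\cite[Corollary 1.2]{BSS}}]
There is $C_0=C_0(\Omega)$ such that, for $0<T\le1$, the solution above satisfies
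\begin{equation}\label{strichartz}
\|w\|_{X_T}\le C_0\bigl(\|\bw(0)\|_{\cH}+\|G\|_{L^1(0,T;L^2)}\bigr).
\end{equation}
\end{proposition}

The constant for $T=1$ serves for smaller $T$, as one sees by extending $G$ by zero.

\begin{definition}
A \emph{Shatah--Struwe solution} of \eqref{P} on $[0,T]$ is a distributional solution such that $\bu$ is weakly continuous in $\cH$, $\bu(0)=\bu_0$, and $u\in L^4(0,T;L^{12})$.
\end{definition}

All solutions below are understood in this sense. For such a solution, \eqref{f-diff} with $v=0$ shows that
\[
\mathcal G(u):=h-f(u)-g(\|\bu\|_{\cH}^2)u_t
\]
belongs to $L^1(0,T;L^2)$. Thus $u\in X_T$, and the linear theory applies with $G=\mathcal G(u)$.

\subsection{Global solutions and the energy identity}

\begin{theorem}\label{wp}
For every $\bu_0\in\cH$, problem \eqref{P} has a unique global solution, and $\bu\in C([0,\infty);\cH)$. With $a(t):=g(\|\bu(t)\|_{\cH}^2)$,
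\begin{equation}\label{energy}
E(\bu(t))+\int_0^ta(s)\|u_t(s)\|^2\,ds=E(\bu_0).
\end{equation}
If $u,v$ are solutions with data of norm at most $R$, then for all $t,T\ge0$
\begin{gather}
\|\bu(t)\|_{\cH}+a(t)+\|u\|_{L^4(t,t+1;L^{12})}+\int_0^\infty\|u_t\|^{2q+2}\,ds\le C_R,\label{bounds}\\
\|\bu(t)-\bv(t)\|_{\cH}\le C_Re^{C_Rt}\|\bu(0)-\bv(0)\|_{\cH},\label{lip}\\
\int_t^{t+T}\|f(u)-f(v)\|\,ds\le C_R(1+T)\max_{[t,t+T]}\|u-v\|_p .\label{f-int}
\end{gather}
\end{theorem}

\begin{proof}
\emph{Local solutions.} Let $T\le1$, and let $u,v$ lie in the closed ball of radius $M$ in $X_T$. Lemma~\ref{nonlinear} and H\"older's inequality in time give
\begin{equation}\label{contraction}
\|\mathcal G(u)-\mathcal G(v)\|_{L^1(0,T;L^2)}\le C_MT^{(5-\rho)/4}\|u-v\|_{X_T}.
\end{equation}
Given $\|\bu_0\|_{\cH}\le R$, take $M=2C_0(R+\|h\|)$, and then $T=T(R)$ with $C_0C_MT^{(5-\rho)/4}\le\frac12$. Map $u$ to the solution of the linear problem with datum $\bu_0$ and forcing $\mathcal G(u)$. Since $\mathcal G(0)=h$, estimates \eqref{strichartz} and \eqref{contraction} show that this map is a contraction of the ball into itself. Its fixed point solves \eqref{P}, and two such fixed points satisfy $\|u-v\|_{X_T}\le2C_0\|\bu(0)-\bv(0)\|_{\cH}$. The same two estimates show that any two solutions whose states agree at some time agree shortly afterwards. This gives uniqueness.

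\emph{Energy identity.} The function $u(x,\cdot)$ is absolutely continuous for almost every $x$, and $f(u)u_t\in L^1(\Omega\times(0,t))$. The chain rule and Fubini's theorem give
\[
\int_0^t(f(u),u_t)\,ds=\int_\Omega\bigl[F(u(t))-F(u(0))\bigr]dx .
\]
Together with the first identity in \eqref{identities}, this is \eqref{energy}.

\emph{Continuation.} By \eqref{energy} and \eqref{coercive}, $\|\bu(t)\|_{\cH}\le C_R$ as long as the solution exists. The local construction can therefore be repeated with a time step depending only on $R$. This yields global existence, \eqref{lip}, and the first three bounds in \eqref{bounds}. The fourth follows from \eqref{energy}, because $a\ge\gamma\|u_t\|^{2q}$. Finally, \eqref{f-diff} and \eqref{bounds} imply \eqref{f-int}, since $\rho-1<4$.
\end{proof}

\section{Global Attractor}

\subsection{Statement of the main result}
By Theorem~\ref{wp}, the formula $S_t\bu_0=\bu(t)$ defines a dynamical system on $\cH$. Let $\mathcal N$ be its set of stationary points. The remaining terminology is recalled in Appendix~\ref{app}.

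\begin{theorem}\label{main}
Under Assumption~\ref{A}, the system $(\cH,S_t)$ has a unique compact global attractor $\mathfrak A$, and $\mathfrak A=\mathcal M^u(\mathcal N)$. The attractor is a union of full trajectories, and every full trajectory in $\mathfrak A$ satisfies
\[
\lim_{t\to\pm\infty}\operatorname{dist}_{\cH}(\bu(t),\mathcal N)=0 .
\]
\end{theorem}

\begin{proof}
The system is gradient (Proposition~\ref{gradient}), dissipative (Proposition~\ref{absorbing}) and asymptotically compact (Corollary~\ref{compact}). Hence Theorem~\ref{abstract1} applies.
\end{proof}

\subsection{Gradient system}

\begin{proposition}\label{gradient}
The energy $E$ is a strict Lyapunov function.
\end{proposition}

\begin{proof}
By \eqref{energy}, $E$ does not increase along solutions. If it is constant along a solution, then $\gamma\|u_t\|^{2q+2}\le a\|u_t\|^2=0$ for all $t$, so that solution is stationary.
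\end{proof}

\subsection{A time-averaged estimate}
For $N\ge0$, let $Q_N$ be the orthogonal projection of $L^2$ onto the closed span of $\{e_j:j>N\}$. In particular $Q_0=I$. This projection commutes with the Dirichlet Laplacian, and it has norm one on both $L^2$ and $H_0^1$. We let it act on $\cH$ componentwise. If $u$ solves \eqref{P}, then $a$ does not depend on $x$, so $w=Q_Nu$ solves
\begin{equation}\label{projected}
w_{tt}-\Delta w+a(t)w_t+r_N=0,\qquad r_N:=Q_N(f(u)-h).
\end{equation}

\begin{lemma}\label{average}
If $\|\bu_0\|_{\cH}\le R$, then for all $N\ge0$ and $T\ge1$
\begin{equation}\label{key}
\frac1T\int_0^T\Bigl[\|\bw\|_{\cH}^2+(r_N,w)\Bigr]dt\le C_RT^{-\sigma},
\end{equation}
where $C_R$ is independent of $N$ and $T$.
\end{lemma}

\begin{proof}
We have $\|w_t\|\le\|u_t\|$ and $\|\bw\|_{\cH}+a\le C_R$. The second identity in \eqref{identities}, applied to \eqref{projected}, therefore gives
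\[
\|\bw\|_{\cH}^2+(r_N,w)+\frac d{dt}(w_t,w)=2\|w_t\|^2-a\,(w_t,w)\le C_R\|u_t\|.
\]
Take the average over $[0,T]$. The derivative contributes at most $C_R/T$ in absolute value. By H\"older's inequality and \eqref{bounds},
\[
\frac1T\int_0^T\|u_t\|\,dt\le\Bigl(\frac1T\int_0^T\|u_t\|^{2q+2}\,dt\Bigr)^{\sigma}\le C_RT^{-\sigma}.\qedhere
\]
\end{proof}

We apply the lemma first with $N=0$ and then with $N\to\infty$.

\subsection{Absorbing set}

\begin{proposition}\label{absorbing}
The set $\mathcal B=\{\bu\in\cH:E(\bu)\le c_f|\Omega|+1\}$ is closed, bounded, positively invariant and absorbing.
\end{proposition}

\begin{proof}
The first three properties follow from the continuity of $E$, \eqref{coercive} and \eqref{energy}. The upper bound for $F$ in \eqref{F}, together with $\theta\|u\|^2\le\|\nabla u\|^2$, gives
\[
E(\bu)\le\|\bu\|_{\cH}^2+(f(u)-h,u)+c_f|\Omega| .
\]
Let $\|\bu_0\|_{\cH}\le R$ and $T\ge1$. Since the energy is nonincreasing, \eqref{key} with $N=0$ yields
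\[
E(\bu(T))\le\frac1T\int_0^TE(\bu)\,dt\le c_f|\Omega|+C_RT^{-\sigma}.
\]
Thus $\bu(T)\in\mathcal B$ as soon as $C_RT^{-\sigma}\le1$.
\end{proof}

\subsection{Asymptotic compactness}

\begin{proposition}\label{tail}
For every $R>0$ and $T\ge1$,
\[
\limsup_{N\to\infty}\ \sup_{\|\bu_0\|_{\cH}\le R}\|Q_NS_T\bu_0\|_{\cH}^2\le C_RT^{-\sigma}.
\]
\end{proposition}

\begin{proof}
Fix $T$ and consider all solutions with $\|\bu_0\|_{\cH}\le R$. The functions $u$ are uniformly bounded in $H_0^1$ and uniformly Lipschitz in time with values in $L^2$. By \eqref{ehrling} they are equicontinuous in $L^p$. By the Arzel\`a--Ascoli theorem they form a totally bounded subset of $C([0,T];L^p)$. Then \eqref{f-int} shows that the functions $f(u)-h$ form a totally bounded subset of $L^1(0,T;L^2)$.

On $L^1(0,T;L^2)$ the operators $Q_N$ have norm one and tend strongly to zero, by dominated convergence. They therefore tend to zero uniformly on totally bounded sets, so
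\[
\varepsilon_N:=\sup_{\|\bu_0\|_{\cH}\le R}\int_0^T\|r_N\|\,dt\longrightarrow0\qquad(N\to\infty).
\]

The first identity in \eqref{identities}, applied to \eqref{projected}, gives
\[
\frac12\frac d{dt}\|\bw\|_{\cH}^2=-a\|w_t\|^2-(r_N,w_t)\le C_R\|r_N\| .
\]
Hence $\|\bw(T)\|_{\cH}^2\le\|\bw(t)\|_{\cH}^2+C_R\varepsilon_N$ for $0\le t\le T$. We average in $t$, and use \eqref{key} together with $|(r_N,w)|\le C_R\|r_N\|$, to obtain
\[
\|\bw(T)\|_{\cH}^2\le\frac1T\int_0^T\|\bw\|_{\cH}^2\,dt+C_R\varepsilon_N\le C_R\bigl(T^{-\sigma}+\varepsilon_N\bigr).\qedhere
\]
\end{proof}

\begin{corollary}\label{compact}
The system $(\cH,S_t)$ is asymptotically compact.
\end{corollary}

\begin{proof}
Let $(y_n)$ be bounded in $\cH$, let $t_n\to\infty$, and let $\eta>0$. By Proposition~\ref{tail} we can choose first $T$ and then $N$ so that $\|Q_Ny\|_{\cH}<\eta$ for all $y\in S_T\mathcal B$. The set $(I-Q_N)S_T\mathcal B$ is bounded in a finite-dimensional space. So finitely many balls of radius $2\eta$ cover $S_T\mathcal B$. For all large $n$ we have $S_{t_n}y_n=S_TS_{t_n-T}y_n\in S_T\mathcal B$. As $\eta$ is arbitrary, the sequence $(S_{t_n}y_n)$ is totally bounded.
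\end{proof}

\section{Properties of the Global Attractor}

\subsection{Dimension, regularity and exponential attraction}
For $0<s\le1$ put $\cH_{-s}=D((-\Delta)^{(1-s)/2})\times D((-\Delta)^{-s/2})$. Thus $\cH_{-1}=L^2\times H^{-1}$.

\begin{theorem}\label{main2}
Let Assumption~\ref{A} hold with $\kappa>0$.
\begin{itemize}
\item[\bf I.] The fractal dimension of $\mathfrak A$ in $\cH$ is finite.
\item[\bf II.] There is a constant $C$ such that every full trajectory in $\mathfrak A$ satisfies $(u_t,u_{tt})\in L^\infty(\R;\cH)$ and
\[
\|\Delta u(t)\|^2+\|\nabla u_t(t)\|^2+\|u_{tt}(t)\|^2\le C,\qquad t\in\R .
\]
\item[\bf III.] For $0<s\le1$, the system has a generalized exponential attractor whose fractal dimension in $\cH_{-s}$ is finite.
\end{itemize}
\end{theorem}

\begin{proof}
The norm $\|\cdot\|_p$ is a compact seminorm on $H_0^1$. By \eqref{lip} and Proposition~\ref{qs} below, the system is quasi-stable on every bounded set. Theorem~\ref{abstract2}(i) gives \textbf{I}.

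For \textbf{II}, take a full trajectory in $\mathfrak A$ and put $z(t)=u(t+\tau)-u(t)$. Then $\|z(t)\|\le C|\tau|$, and $D:=\sup_\R\|\bz\|_{\cH}$ is finite. Apply Proposition~\ref{qs} with the initial time tending to $-\infty$, and then \eqref{ehrling}:
\[
D\le C\sup_\R\|z\|_p\le\tfrac12D+C|\tau| .
\]
So $\bu:\R\to\cH$ is Lipschitz, and $\|\nabla u_t\|+\|u_{tt}\|\le C$ almost everywhere. For almost every $t$ we also have $f(u)\in L^2$. At such times the equation gives $u\in H^2\cap H_0^1\subset L^\infty$, and hence $f(u)\in H_0^1$. We may then multiply the equation by $-\Delta u$ and use $f'\ge-K_f$:
\[
\|\Delta u\|^2\le K_f\|\nabla u\|^2+\|h-u_{tt}-au_t\|\,\|\Delta u\| .
\]
This proves the bound for almost every $t$. It extends to every $t$ by weak lower semicontinuity, since $(u,u_t,u_{tt})$ is continuous in $H_0^1\times L^2\times H^{-1}$.

For \textbf{III}, note that along solutions starting in $\mathcal B$ the term $f(u)$ is bounded in $L^{6/5}\subset H^{-1}$. By the equation, $(u_t,u_{tt})$ is bounded in $\cH_{-1}$. These solutions are thus uniformly Lipschitz in time in $\cH_{-1}$ and bounded in $\cH$. By interpolation they are uniformly H\"older continuous of exponent $s$ in $\cH_{-s}$, and Theorem~\ref{abstract2}(ii) applies.
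\end{proof}

\subsection{Quasi-stability}

\begin{proposition}\label{qs}
Let $\kappa>0$ and $R>0$. There is $\nu=\nu(R)>0$ such that the difference $z=u-v$ of any two solutions with data of norm at most $R$ satisfies
\[
\|\bz(t)\|_{\cH}\le C_Re^{-\nu t}\|\bz(0)\|_{\cH}+C_R\max_{[0,t]}\|z\|_p,\qquad t\ge0 .
\]
\end{proposition}

\begin{proof}
Once $\bz$ vanishes it remains zero, so we may assume that $\bz\ne0$ on $[0,t]$. With $a=g(\|\bu\|_{\cH}^2)\in[\kappa,C_R]$, we have
\[
z_{tt}-\Delta z+az_t=G:=\bigl[g(\|\bv\|_{\cH}^2)-g(\|\bu\|_{\cH}^2)\bigr]v_t+f(v)-f(u).
\]
By \eqref{identities}, the usual perturbed energy $\Phi=\|\bz\|_{\cH}^2+2\varepsilon(z_t,z)$ satisfies
\[
\tfrac12\Phi'=-(a-\varepsilon)\|z_t\|^2-\varepsilon\|\nabla z\|^2-\varepsilon a\,(z_t,z)+(G,z_t+\varepsilon z).
\]
Here $a|(z_t,z)|\le\frac12\|\nabla z\|^2+C_R\|z_t\|^2$. For a sufficiently small $\varepsilon=\varepsilon(R)>0$, therefore,
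\[
\tfrac12\|\bz\|_{\cH}^2\le\Phi\le2\|\bz\|_{\cH}^2,\qquad
\tfrac12\Phi'\le-\tfrac\varepsilon2\|\bz\|_{\cH}^2+C\|G\|\,\|\bz\|_{\cH}.
\]
Put $\Psi=\Phi^{1/2}$ and $\nu=\varepsilon/8$. Estimate \eqref{g-diff} and Young's inequality give
\begin{align*}
\Psi'+2\nu\Psi\le C\|G\|
&\le C_R\|v_t\|^\beta\Psi+C\|f(u)-f(v)\|\\
&\le\bigl(\nu+C_R\|v_t\|^{2q+2}\bigr)\Psi+C\|f(u)-f(v)\| .
\end{align*}
Since $\int_0^\infty\|v_t\|^{2q+2}\,ds\le C_R$, Gronwall's lemma yields
\[
\Psi(t)\le C_Re^{-\nu t}\Psi(0)+C_R\int_0^te^{-\nu(t-s)}\|f(u)-f(v)\|\,ds .
\]
By \eqref{f-int}, the part of the last integral where $k\le t-s\le k+1$ is at most $C_Re^{-\nu k}\max_{[0,t]}\|z\|_p$. Summing over the integers $k\ge0$ completes the proof.
\end{proof}

\appendix
\section{Abstract Results on Attractors}\label{app}

\subsection{Existence and structure}
Let $(S_t)_{t\ge0}$ be a semigroup of continuous maps of a Banach space $X$, with trajectories continuous in time. It is \emph{dissipative} if some bounded set $\mathcal B$ is \emph{absorbing}: for every bounded $B$, we have $S_tB\subset\mathcal B$ for all large $t$. It is \emph{asymptotically compact} if $(S_{t_n}y_n)$ has a convergent subsequence whenever $(y_n)$ is bounded and $t_n\to\infty$. It is \emph{gradient} if it has a \emph{strict Lyapunov function}, that is, a continuous function which is nonincreasing along trajectories and constant only along stationary ones.

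A \emph{global attractor} is a compact set $\mathfrak A$ such that $S_t\mathfrak A=\mathfrak A$ for $t\ge0$ and $\sup_{y\in B}\operatorname{dist}(S_ty,\mathfrak A)\to0$ for every bounded $B$. The \emph{unstable manifold} $\mathcal M^u(\mathcal N)$ of the stationary set $\mathcal N$ is the union of the full trajectories whose distance to $\mathcal N$ tends to zero as $t\to-\infty$.

\begin{theorem}[{\cite[Sections 7.1, 7.2 and Theorem 7.5.6]{CL10}}]\label{abstract1}
A dissipative, asymptotically compact system has a unique global attractor $\mathfrak A$, which is the union of its bounded full trajectories. If the system is also gradient, then $\mathfrak A=\mathcal M^u(\mathcal N)$, and along each of these trajectories the distance to $\mathcal N$ tends to zero as $t\to\pm\infty$.
\end{theorem}

\subsection{Quasi-stable systems}
Now let $X=\cH$, and suppose that trajectories have the form $(u,u_t)$ with $u\in C([0,\infty);H_0^1)\cap C^1([0,\infty);L^2)$. The system is \emph{quasi-stable} on a set $B$ if the difference $\bz$ of any two trajectories starting in $B$ satisfies
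\[
\|\bz(t)\|_{\cH}^2\le \ell(t)\|\bz(0)\|_{\cH}^2,\qquad
\|\bz(t)\|_{\cH}^2\le b(t)\|\bz(0)\|_{\cH}^2+c(t)\sup_{[0,t]}n(z)^2 .
\]
Here $n$ is a compact seminorm on $H_0^1$, the functions $\ell,b,c$ are nonnegative, $\ell$ and $c$ are locally bounded, $b\in L^1(0,\infty)$, and $b(t)\to0$ as $t\to\infty$.

A \emph{generalized exponential attractor} is a compact, positively invariant set in $\cH$ which attracts each bounded set at an exponential rate in $\cH$, and which has finite fractal dimension in some space $\widetilde X\supseteq\cH$.

\begin{theorem}[{\cite[Theorems 7.9.6 and 7.9.9]{CL10}}]\label{abstract2}
\leavevmode
\begin{itemize}
\item[(i)] If the system has a global attractor and is quasi-stable on it, then the attractor has finite fractal dimension in $\cH$.
\item[(ii)] Suppose that the system is quasi-stable on a bounded absorbing set $\mathcal B$, and that $\cH$ embeds continuously in a Banach space $\widetilde X$. Suppose also that, for some $\alpha\in(0,1]$ and every $T>0$,
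\[
\|S_ty-S_{t'}y\|_{\widetilde X}\le C_T|t-t'|^\alpha,\qquad y\in\mathcal B,\quad t,t'\in[0,T].
\]
Then there is a generalized exponential attractor of finite fractal dimension in $\widetilde X$.
\end{itemize}
\end{theorem}

\end{document}
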